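# When do hitting times determine a Loewner driver?

Claude

*Autonomous unpublished manuscript*

**Abstract.** Margarint and Mesikepp proved that the hitting times of the upward Loewner flow depend continuously on the driver, and that the inverse map is continuous at constant drivers. They asked whether the map is injective, or a homeomorphism, on larger classes. We prove that the inverse is continuous at a driver exactly when its hitting-time function is maximal in the pointwise order. This holds for all finite-energy drivers and all drivers of Hölder exponent greater than 1/2. It fails for some drivers of arbitrarily small Hölder-1/2 seminorm, and almost surely for SLE$_\kappa$, $0<\kappa\le4$. We also construct continuum many simple curves with identical hitting times.

## 1. Introduction

Fix $0<T<\infty$. A *driver* is a real function $\eta\in C[0,T]$. Its upward Loewner flow is
$$\partial_t h_t(z)=\frac{-2}{h_t(z)-\eta(t)},\qquad h_0(z)=z .$$
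The *hitting time* $\tau_\eta(x)\in[0,T]\cup\{\infty\}$ is the time at which the trajectory of $x\in\mathbb R$ meets $\eta$. Before that time the trajectory is *alive*. Living trajectories on the same side of the driver keep their order and move apart. Hence
$$\{x:\tau_\eta(x)\le t\}=[a_\eta(t),b_\eta(t)],\qquad a_\eta=-b_{-\eta}.$$

Let $S$ be the set of drivers generating a simple curve $\gamma$ that meets $\mathbb R$ only at its base. This set is closed under concatenation. It contains all drivers with local Hölder-1/2 seminorm less than 4 [MR, L], and almost surely $\sqrt\kappa B$ for $\kappa\le4$, where $B$ is Brownian motion [RS].

For $\xi\in S$, the functions $-a_\xi,b_\xi$ are continuous and strictly increasing, and $a_\xi,b_\xi$ are the two branches of $\tau_\xi^{-1}$ [MM, Lemma 3.1]. In the capacity parametrization, $a_\xi(t)$ and $b_\xi(t)$ are the preimages of $\gamma(T-t)$ under $h_T$. Also, $h_t$ maps $\mathbb R\setminus[a_\xi(t),b_\xi(t)]$ onto $\mathbb R\setminus\{\xi(t)\}$.

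Put
$$\Delta(\eta,\xi)=\sup_{t\le T}\max\{b_\eta(t)-b_\xi(t),\ a_\xi(t)-a_\eta(t)\},\qquad D(\eta,\xi)=\max\{\Delta(\eta,\xi),\Delta(\xi,\eta)\}.$$
Thus $\Delta(\eta,\xi)=0$ if and only if $\tau_\eta\ge\tau_\xi$. On $S$, monotonicity shows that $D(\xi_n,\xi)\to0$ is exactly convergence of hitting times in the sense of [MM]: the endpoints of the welded intervals converge, and $\tau_{\xi_n}\to\tau_\xi$ locally uniformly in the interior.

Call $\xi\in S$ **stable** if $\xi_n\in S$ and $D(\xi_n,\xi)\to0$ imply $\|\xi_n-\xi\|_\infty\to0$. This says that $\tau\mapsto\xi$ is well defined and continuous at $\tau_\xi$.

### Previous results

Building on Tran–Yuan [TY] and Beliaev–Margarint–Shekhar [BMS], Margarint and Mesikepp proved that $D(\eta,\xi)\le\|\eta-\xi\|_\infty$ on $S$, and that *constant drivers are stable* [MM, Theorems 3.8 and 3.12]. Their Problem 5.2 asks whether $\xi\mapsto\tau_\xi$ is injective on a larger class, perhaps all of $S$, and whether it is a homeomorphism onto its image there. I know of no nonconstant driver previously shown to be stable or unstable.

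Hitting times determine the conformal welding. So injectivity is known for conformally removable curves, such as quasislits and SLE$_\kappa$ with $\kappa<4$ [JS, RS]. In general the welding does not determine the curve (Bishop [B]; see Rodriguez [R] for recent strong forms). Those constructions do not control the capacity parametrization, which the hitting times also record.

### New results

**Theorem 1.** *For $\xi\in S$ the following are equivalent.*

*(a) $\xi$ is stable.*

*(b) $\tau_\xi$ is maximal: every driver $\eta$ with $\tau_\eta\ge\tau_\xi$ has $\tau_\eta=\tau_\xi$.*

*(c) For arbitrary drivers $\xi_n$, the one-sided condition $\Delta(\xi_n,\xi)\to0$ implies $\|\xi_n-\xi\|_\infty\to0$.*

*Among subsets of $S$ containing the piecewise linear drivers, the stable drivers form the largest one on which $\xi\mapsto\tau_\xi$ is a homeomorphism onto its image.*

Extend $\xi$ to $\mathbb R$ by constants and set
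$$\beta(t,r)=r^{-1/2}\sup_{|s-t|\le r}|\xi(s)-\xi(t)|.$$
Call $\xi$ **regular** if there is $\theta\in(0,1]$ such that for every $\varepsilon>0$ there is $\ell>0$ with
$$\frac1{|I|}\int_I\beta(t,r)\,dt\le\varepsilon\Big(\frac r{|I|}\Big)^\theta\quad\text{for all intervals } I \text{ and } 0<r\le|I|\le2\ell. \tag{1.1}$$

**Theorem 2.** *Every regular driver belongs to $S$ and is stable. This includes all drivers of finite Loewner energy and all $\xi\in C^\alpha$ with $1/2<\alpha\le1$. In the latter case every driver $\eta$ satisfies*
$$\|\eta-\xi\|_\infty\le C_\xi\big(\sqrt{\Delta}+\Delta\big),\qquad \Delta=\Delta(\eta,\xi). \tag{1.2}$$
*The exponent $1/2$ in (1.2) is sharp, even with $D$ in place of $\Delta$.*

No regularity is assumed of the approximating drivers. The threshold $\alpha>1/2$ is also sharp.

**Theorem 3.** *(i) There are unstable drivers in $S$ with arbitrarily small Hölder-1/2 seminorm.*

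*(ii) For $0<\kappa\le4$, the driver $\sqrt\kappa B$ is almost surely unstable.*

**Theorem 4.** *The map $\xi\mapsto\tau_\xi$ is not injective on $S$. Every nonempty open subset of $C[0,T]$ contains continuum many drivers in $S$ with the same hitting-time function.*

Theorems 1–3 rest on the convexity of $b_\eta(t)$ in $\eta$. The proof of Theorem 4 is independent of them.

## 2. A variational formula

For a probability measure $\mu=p\,ds+\mu_{\rm sing}$ on $[0,t]$, put $P(s)=\mu((s,t])$ and
$$V_\eta(\mu)=\int\eta\,d\mu+\int_0^t\sqrt{8pP}\,ds .$$

**Proposition 2.1.** *For every driver, $b_\eta(t)=\max_\mu V_\eta(\mu)$. In particular, $b_\eta(t)$ and $-a_\eta(t)$ are convex and 1-Lipschitz in $\eta$.*

*Proof.* Let $y$ be a trajectory to the right of $\eta$, alive on $[0,t)$, and let $Y=y-\eta$. For $s\le t$ we have $y(0)=\eta(s)+Y(s)+\int_0^s2/Y$. Integrating against $\mu$ gives
$$y(0)=V_\eta(\mu)+\int Y\,d\mu_{\rm sing}+\int_0^t\Big(\sqrt{Yp}-\sqrt{2P/Y}\Big)^2ds. \tag{2.1}$$
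Letting $y(0)\downarrow b_\eta(t)$ shows that $V_\eta(\mu)\le b_\eta(t)$.

Now start $y$ at $b_\eta(t)$, and let $t'\le t$ be its hitting time. If $t'=0$, take $\mu=\delta_0$. Otherwise take $P(s)=\exp(-\int_0^s2/Y^2)$ and $p=2P/Y^2$ on $[0,t')$, and put any remaining mass at $t'$. The last two terms of (2.1), applied on $[0,t']$, then vanish. ∎

Taking point masses gives
$$a_\eta(t)\le\eta(s)\le b_\eta(t)\qquad(s\le t). \tag{2.2}$$

For a fixed $\xi\in S$ write $a=a_\xi$ and $b=b_\xi$. Let $y_t$ be the $\xi$-trajectory from $b(t)$, and set
$$Y_t=y_t-\xi,\qquad P_t(s)=\exp\Big(-\int_0^s2/Y_t^2\Big),\qquad p_t=2P_t/Y_t^2 .$$
Let $\mu_t$ be the corresponding maximizer. For every driver $\eta$,
$$b_\eta(t)-b(t)\ge\int(\eta-\xi)\,d\mu_t, \tag{2.3}$$
and for $s<t$ and $s\le t'\le T$,
$$b_\eta(t')-b(t)\ge\int_0^s(\eta-\xi)p_t+P_t(s)\big(\eta(t')-y_t(s)\big). \tag{2.4}$$
To obtain (2.4), evaluate $V_\eta$ at $p_t1_{[0,s]}+P_t(s)\delta_{t'}$, and subtract (2.1) for $\xi$ and the measure $p_t1_{[0,s]}+P_t(s)\delta_s$.

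For bounded measurable $\eta$ and $t>0$, define $B_\eta(t)=\sup_pV_\eta(p)$, the supremum over probability *densities* on $[0,t]$. This is nondecreasing in $t$, and is convex and weak-$*$ lower semicontinuous in $\eta$. For continuous $\eta$ it equals $b_\eta(t)$, as one sees by spreading the atom of the maximizer over a short interval.

## 3. Proof of Theorem 1

Clearly (c) implies (a).

### (a) implies (b)

Suppose $\Delta(\eta,\xi)=0$ and $\eta\ne\xi$. Then $\eta(0)=\xi(0)$. We add fast oscillations to $\eta$, a device used in [MM, §4.2].

Fix $\varepsilon>0$. Take a piecewise linear $\eta_0$ with $\eta_0(0)=\xi(0)$ and $\|\eta_0-\eta\|_\infty<\varepsilon$. Take a partition $0=t_0<\dots<t_m=T$ on whose intervals $a$ and $b$ vary by less than $\varepsilon$.

By Proposition 2.1, the $\eta_0$-trajectories $x^j,y^j$ from $a(t_j)-\varepsilon$ and $b(t_j)+\varepsilon$ are alive on $[0,t_j]$. For $j\ge1$ choose
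$$x^j(t_j)<l_j<\eta_0(t_j)<r_j<y^j(t_j),$$
with $l_j$ and $r_j$ within $\varepsilon$ of $x^j(t_j)$ and $y^j(t_j)$ respectively. On each $[t_j-\delta,t_j]$, replace $\eta_0$ by a piecewise linear function with the same endpoint values and with range $[l_j,r_j]$. Call the result $\zeta$.

For small $\delta$, the paths $x^j,y^j$ stay a fixed positive distance from both drivers on $[0,t_j]$. The drivers differ only on a set of measure at most $m\delta$. By Gronwall's inequality, the $\zeta$-trajectories from the same points are alive on $[0,t_j]$ and converge uniformly to $x^j,y^j$ as $\delta\to0$. Hence $b_\zeta(t_j)\le b(t_j)+\varepsilon$.

When $\zeta$ reaches $r_j$ in $[t_j-\delta,t_j]$, the trajectory from $b(t_j)+\varepsilon$ is less than $2\varepsilon$ from it. Since trajectories move apart, $b_\zeta(t_j)\ge b(t_j)-\varepsilon$. The same argument applies on the left, so $D(\zeta,\xi)\le2\varepsilon$.

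Let $\varepsilon\to0$ with $m\delta<\varepsilon$. These piecewise linear drivers converge to $\xi$ in $D$ and to $\eta$ in measure, so $\xi$ is unstable. Together with the equivalence, this also proves the last assertion of the theorem.

### (b) implies (c)

Suppose $\Delta(\xi_n,\xi)\to0$. By (2.2), the $\xi_n$ are uniformly bounded.

**Step 1.** *If $\xi_n\to\xi$ weak-$*$ on $[0,t]$, and $s_n\in[0,T]$ tends to $t$, then $\xi_n(s_n)\to\xi(t)$.*

We have $\limsup b_{\xi_n}(s_n)\le b(t)$. For $t=0$ the claim follows from (2.2). For $t>0$, (2.4) gives $\limsup\xi_n(s_n)\le y_t(s)$ for every $s<t$. Let $s\uparrow t$, and apply the same argument to $-\xi_n$ and $-\xi$.

Extend $\xi$ and $\xi_n$ by constants to $[0,T+1]$. By Step 1, it suffices to prove that every weak-$*$ subsequential limit $\eta$ equals $\xi$ a.e. on $[0,T]$. Suppose one does not, and pass to that subsequence. Let $t_0<T$ be the largest time such that $\eta=\xi$ a.e. on $[0,t_0]$. Step 1 at $t_0$ gives
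$$\operatorname*{ess\,lim}_{s\downarrow t_0}\eta(s)=\xi(t_0). \tag{3.1}$$

Because trajectories move apart, $b_{\xi_n}(T+r)\le b_{\xi_n}(T)+2\sqrt r$. Lower semicontinuity therefore gives $B_\eta(t+)\le b(t)$ for all $t\le T$. Put $\zeta=(\xi+\eta)/2$.

**Step 2.** *For $t_0<t\le T$ we have $B_\zeta(t+)<b(t)$, and symmetrically $B_{-\zeta}(t+)<-a(t)$.*

Otherwise there are densities $p^k$ on $[0,t+1/k]$, with tails $P^k$, such that $\liminf V_\zeta(p^k)\ge b(t)$. Since $V_\zeta=(V_\xi+V_\eta)/2$, both $V_\xi(p^k)$ and $V_\eta(p^k)$ tend to $b(t)$.

Fix $s<t$. On $[0,s]$, the functions $Y_{t+1/k}$ converge uniformly to $Y_t>0$. So (2.1) gives $p^k-2P^k/Y_t^2\to0$ in $L^1[0,s]$. Since $P^k(u)=1-\int_0^up^k$, Gronwall's inequality shows that on $[0,s]$, $P^k\to P_t$ uniformly and $p^k\to p_t$ in $L^1$.

Let $q\in L^\infty[0,s]$ have mean zero and small norm. Replace $p^k$ on $[0,s]$ by $c_k(p_t+q)$, where $c_k\to1$ is chosen to preserve mass. The resulting change in $V_\eta$ tends to
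$$\int_0^s\eta q+\Phi(q)-\Phi(0),\qquad \Phi(q)=\int_0^s\sqrt{8\big(p_t(u)+q(u)\big)\Big(P_t(u)+\int_u^sq\Big)}\,du .$$
This limit is nonpositive, because $B_\eta(t+)\le b(t)$. The same holds with $\xi$ in place of $\eta$.

The functions $p_t,P_t$ are bounded below on $[0,s]$, so $\lambda\mapsto\Phi(\lambda q)$ is differentiable at $0$. Its derivative must equal both $-\int\eta q$ and $-\int\xi q$. Since $q$ and $s$ are arbitrary, $\eta-\xi$ is a.e. constant on $[0,t]$. By (3.1) the constant is zero, contradicting $t>t_0$.

**Step 3: a continuous competitor.** By Step 2 and compactness, for each $t_1\in(t_0,T]$ there is $r\in(0,1]$ such that
$$B_\zeta(t+r)<b(t),\qquad B_{-\zeta}(t+r)<-a(t) \tag{3.2}$$
for all $t\in[t_1,T]$. The supremum $r_*(t_1)$ of such $r$ is positive and nondecreasing. Set $\rho=0$ on $[0,t_0]$ and $\rho(t)=(2T)^{-1}\int_{t_0}^tr_*$ afterwards. Then (3.2) holds with $r=\rho(t)$ for every $t>t_0$.

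Define $\bar\zeta=\xi$ on $[0,t_0]$ and
$$\bar\zeta(s)=\int_0^1\zeta(s+v\rho(s))\,dv\qquad(s>t_0).$$
This function is continuous, at $t_0$ by (3.1).

The map $\psi_v(s)=s+v\rho(s)$ is bi-Lipschitz with $\psi_v'\ge1$. Pushing a density $p$ on $[0,t]$ forward by $\psi_v$ gives
$$V_\zeta\big((\psi_v)_*p\big)=\int(\zeta\circ\psi_v)p+\int\sqrt{8pP\psi_v'}\ \ge\ V_{\zeta\circ\psi_v}(p).$$
Average in $v$ and take the supremum over $p$. For $t>t_0$ this yields $b_{\bar\zeta}(t)\le B_\zeta(t+\rho(t))<b(t)$. Likewise $a_{\bar\zeta}(t)>a(t)$. For $t\le t_0$ the intervals agree. This contradicts (b). ∎

## 4. Proof of Theorem 2

A $C^\alpha$ driver is regular with $\theta=\alpha-1/2$. A finite-energy driver, meaning $\xi\in W^{1,2}$, is regular with $\theta=1/2$, because
$$\int_I\beta(t,r)\,dt\le2\sqrt r\int_{3I}|\xi'|\le2\sqrt{3r|I|}\,\|\xi'\|_{L^2(3I)} .$$

If $u\in I=[s,s+r]$, then $|\xi(s+r)-\xi(s)|\le2\sqrt r\beta(u,r)$. Averaging over $u$ shows that (1.1) implies
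$$\beta(t,r)\le2\varepsilon\qquad(r\le2\ell). \tag{4.1}$$
In particular, regular drivers belong to $S$.

We compare the kernel $p_t$ with the Abel operator $\mathcal Ad(t)=\int_0^td(s)(t-s)^{-1/2}ds$. Recall that $\mathcal A^2d(t)=\pi\int_0^td$. Define
$$J(t,r)=\int_0^{2r}\beta(t,\rho)\frac{d\rho}\rho,$$
and, for $r=t-u>0$ and a constant $C_0$,
$$\mathcal L(t,u)=\frac{C_0}{r}e^{C_0J(t,r)}\big(J(t,r)+J(u,r)\big).$$
Write $\mathcal Lg(t)=\int_0^t\mathcal L(t,u)|g(u)|\,du$. Note that $\beta(t,r)\le CJ(t,r)$.

**Lemma 4.1.** *For $\xi\in S$ and $0<r\le t$,*
$$|Y_t(t-r)-2\sqrt r|\le2\sqrt r\,\beta(t,r). \tag{4.2}$$
*For each $\Lambda\ge1$ there is a choice of $C_0$ with the following property. Suppose $\Lambda^{-1}\le Y_t(s)/\sqrt{t-s}\le\Lambda$ on $[0,t)$ and $\mathcal L(t,\cdot)\in L^1(0,t)$. Then $\mu_t$ has no atom, and there is a positive multiple $k_t$ of $p_t$ such that*
$$\Big|\int_0^td\,k_t-\mathcal Ad(t)\Big|\le\mathcal L(\mathcal Ad)(t) \tag{4.3}$$
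*for all bounded $d$. Moreover, $|\log(k_t(s)\sqrt{t-s})|\le C_0J(t,t-s)$.*

*Proof.* Put $m=\sqrt r\beta(t,r)$ and $w(\rho)=y_t(t-\rho)-\xi(t)$ for $0\le\rho\le r$. Then $w(0)=0$, $w'=2/Y_t(t-\rho)$, and $|Y_t(t-\rho)-w(\rho)|\le m$. Thus $w-2\sqrt\rho$ decreases whenever it exceeds $m$, and increases whenever it is below $-m$. It therefore stays in $[-m,m]$, which proves (4.2).

Now assume the further hypotheses. There is no atom because $\int_0^tY_t^{-2}=\infty$. Set $\nu(s)=4(t-s)/Y_t(s)^2-1$, so that $|\nu(s)|\le C\beta(t,t-s)$. By its definition, $p_t$ is a positive multiple of
$$k_t(s)=\frac{1+E(s)}{\sqrt{t-s}},\qquad 1+E(s)=(1+\nu(s))\exp\int_s^t\frac{\nu(v)\,dv}{2(t-v)} .$$
This gives the last assertion.

Fix $u<t$, and write $r=t-u$ and $J=J(t,r)$. Then $|E|\le CJe^{CJ}$ on $[u,t)$. The function $R(s)=Y_t(s)-2\sqrt{t-s}$ satisfies
$$R(u+h)-R(u)=\xi(u)-\xi(u+h)+\int_u^{u+h}\Big(\frac1{\sqrt{t-v}}-\frac2{Y_t(v)}\Big)dv .$$
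For $0<h\le r/2$, the modulus of this is at most $\sqrt h\,\beta(u,h)+CJh/\sqrt r$. Since $1+\nu=(1+R/(2\sqrt{t-s}))^{-2}$, it follows that
$$|E(u+h)-E(u)|\le Ce^{CJ}\Big(\frac{Jh}r+\beta(u,h)\sqrt{\frac hr}\Big).$$

Let $\phi(s)=E(s)/\sqrt{t-s}$ for $s<t$, and $\phi(s)=0$ for $s\ge t$. Consider Marchaud's half-derivative
$$L(u)=\frac1{2\pi}\int_0^\infty\frac{\phi(u)-\phi(u+h)}{h^{3/2}}\,dh .$$
By the last estimate, the absolute integral over $h\le r/2$ is at most $Cr^{-1}e^{CJ}(J+J(u,r))$. Over $h>r/2$ it is at most
$$Cr^{-1/2}|\phi(u)|+Cr^{-3/2}\int_u^t|\phi|\le Cr^{-1}Je^{CJ}.$$
For suitable $C_0$, the whole absolute integral is thus bounded by $\mathcal L(t,u)$, which is integrable in $u$.

Consequently $\phi(s)=\int_s^tL(u)(u-s)^{-1/2}du$ for a.e. $s$. For smooth $\phi$ vanishing beyond $t$ this is Abel's inversion formula. The general case follows by one-sided mollification, since both operations commute with translations and the double integral converges absolutely. Fubini's theorem now gives $\int_0^td\,\phi=\int_0^tL\,\mathcal Ad$, which proves (4.3). ∎

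Define
$$\|g\|_{q,r}=\sup_{|I|=r}\Big(\frac1r\int_I|g|^q\Big)^{1/q},\qquad r_j=2^{-j}\ell,\qquad N(g)=\sup_{j\ge0}2^{-j\theta/8}\|g\|_{2,r_j}.$$
For $j\le k$ we have $\|g\|_{q,r_j}\le\|g\|_{q,r_k}\le2^{(k-j)/q}\|g\|_{q,r_j}$.

**Lemma 4.2.** *If (1.1) holds with $\varepsilon$ small enough in terms of $\theta$ and $C_0$, then $N(1_{[0,\ell]}\mathcal Lg)\le\frac12N(g)$ for every bounded $g$ supported in $[0,\ell]$.*

*Proof.* By (1.1) and (4.1), $\|\beta(\cdot,\rho)\|_{q,2r_j}\le2\varepsilon(\rho/2r_j)^{\theta/q}$ for $q\ge1$ and $\rho\le2r_j$. Writing $J_k=J(\cdot,r_k)$, Minkowski's inequality gives
$$\|J_k\|_{q,r_j}\le\frac{4\varepsilon q}\theta\,2^{-(k-j)\theta/q}\qquad(j\le k). \tag{4.4}$$
Expand the exponential series and use (4.4) with $j=k$ for each moment. For small $\varepsilon$ this gives $\|e^{C_0J_k}\|_{32/\theta,\,r_k}\le2$.

Let $\bar J_k(t)=(r_k^{-1}\int_{t-r_k}^tJ_k^2)^{1/2}$. By Jensen's inequality, $\bar J_k$ also satisfies (4.4) for $q\ge2$. Split $\mathcal Lg$ according to $r_{k+1}<t-u\le r_k$ and apply Cauchy–Schwarz. On $[0,\ell]$ we get
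$$\mathcal Lg\le\sum_{k\ge0}W_k\|g\|_{2,r_k},\qquad W_k=2C_0e^{C_0J_k}(J_k+\bar J_k).$$

For $j\le k$, Hölder's inequality with both exponents equal to $4$ gives $\|W_k\|_{2,r_j}\le C\varepsilon2^{-(k-j)\theta/4}$. For $j>k$,
$$\|W_k\|_{2,r_j}\le2^{(j-k)\theta/16}\|W_k\|_{16/\theta,\,r_k}\le C\varepsilon2^{(j-k)\theta/16}.$$
Therefore $\sum_k2^{(k-j)\theta/8}\|W_k\|_{2,r_j}\le C(\theta,C_0)\varepsilon$ for all $j$, which proves the lemma. ∎

**Stability.** Let $\xi$ be regular and suppose $\tau_\eta\ge\tau_\xi$. By Theorem 1 it suffices to show that $d=\eta-\xi$ vanishes. We have $d(0)=0$. Suppose the maximal interval $[0,t_0]$ on which $d=0$ has $t_0<T$.

The two flows agree up to time $t_0$, and every real point other than $\xi(t_0)$ is then occupied by a living trajectory. So the inequality between hitting times also holds for the flows restarted at $t_0$. Translating time, we may assume $t_0=0$.

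Take $C_0$ for $\Lambda=3$, then $\varepsilon\le1/4$ as in Lemma 4.2, and then $\ell\le T$ as in (1.1). Lemma 4.2 with $g=1_{[0,\ell]}$ shows that $\mathcal L(t,\cdot)$ is integrable for a.e. $t\le\ell$. By (4.1) and (4.2), Lemma 4.1 applies at these $t$.

Put $f=1_{[0,\ell]}\mathcal Ad$. By (2.3), $\int d\,k_t\le0$, so $f\le\mathcal Lf$ a.e. on $[0,\ell]$. Applying this to $-\xi,-\eta$ gives $-f\le\mathcal Lf$. Hence $N(f)\le N(f)/2<\infty$. Thus $f=0$, so $d=0$ on $[0,\ell]$, a contradiction.

**The estimate (1.2).** Let $\xi\in C^\alpha$ and $\theta=\alpha-1/2$. Constants may now depend on $\xi$ and $T$. By (4.2) and the monotonicity of $Y_t(s)$ in $t$, we have $Y_t(s)\asymp\sqrt{t-s}$ for all $s<t\le T$. So Lemma 4.1 applies at every $t$, with
$$k_t(s)\asymp(t-s)^{-1/2},\qquad \mathcal L(t,u)\le C(t-u)^{\theta-1}.$$

Let $d=\eta-\xi$ and $f=\mathcal Ad$. Applying (2.3) on both sides gives
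$$|f(t)|\le C\Delta+C\int_0^t(t-u)^{\theta-1}|f(u)|\,du .$$
Multiply by $e^{-\lambda t}$ with $\lambda$ large and take the supremum, to get $\|f\|_\infty\le C\Delta$. We may therefore assume $\Delta>0$. By (4.3) and $\mathcal Af(t)=\pi\int_0^td$,
$$\Big|\int_0^td\,k_t\Big|\le C\Delta,\qquad\Big|\int_{t-r}^td\Big|\le C\Delta\sqrt r .$$

By symmetry, assume $M=\|d\|_\infty=d(t)$ for some $t$. If $t\le\Delta$, then (2.2) gives $M\le\Delta+b(t)-\xi(t)\le\Delta+C\sqrt\Delta$.

Otherwise put $r=\Delta$, and apply (2.4) with $t'=t$ and $s=t-r$. Since $y_t(t-r)-\xi(t)\le C\sqrt r$ and $M-d\ge0$,
$$C\Delta\ge\int_0^td\,k_t+\int_{t-r}^t(M-d-C\sqrt r)k_t\ \ge\ cM\sqrt r-C\Delta-Cr .$$
Thus $M\le C\sqrt\Delta$.

For sharpness, take $\xi=0$. Let $\eta$ vanish until time $T-H^2$ and then rise linearly to $H$. On the last interval, both $b_\eta$ and $-a_\eta$ lie between $2\sqrt{T-H^2}$ and $\sqrt{4T+5H^2}$. Hence $D(\eta,0)=O(H^2)$, while $\|\eta\|_\infty=H$. ∎

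## 5. Proof of Theorem 3

In both cases we show that $\tau_\xi$ is not maximal.

### 5.1. An explicit Hölder-1/2 driver

Fix $0<\varepsilon\le1$. For large $\omega$ let
$$\xi(t)=\varepsilon\sqrt{t/\omega}\,\sin(\omega\log t),\qquad\xi(0)=0 .$$
For $s<t$, the increment $|\xi(t)-\xi(s)|$ is at most $2\varepsilon\sqrt{t/\omega}$, and also at most $4\varepsilon\sqrt{\omega/t}\,(t-s)$. Taking the geometric mean bounds the Hölder-1/2 seminorm by $3\varepsilon$. In particular $\xi\in S$.

We claim that $b(t)$ and $-a(t)$ exceed $2\sqrt t$ for all $t>0$. The zero driver then shows that $\tau_\xi$ is not maximal. By scaling and reflection, it suffices to prove $b_w(1)>2$ for every phase $\varphi$, where
$$w(s)=\varepsilon\sqrt{s/\omega}\,\sin(\omega\log s+\varphi).$$

Write $r=1-s$. Choose a zero $s_*$ of $\cos(\omega\log s+\varphi)$ with $1/\omega\le1-s_*\le6/\omega$. Let $G=0$ on $[s_*,1]$, and on $[0,s_*]$ let
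$$G(s)=\tfrac\varepsilon4\,\omega^{-3/2}s^{3/2}r^{-1/2}\cos(\omega\log s+\varphi).$$
Put $g=-G'$. Then $\int_0^1g=0$ and $|g|\le3/4$. On $[0,s_*]$,
$$g=\frac w{4\sqrt r}+O\big((\omega r)^{-3/2}\big),\qquad\frac{|G|}r\le\frac14(\omega r)^{-3/2},\qquad\frac{|w|}{\sqrt r}\le(\omega r)^{-1/2}. \tag{5.1}$$
All implied constants here are absolute.

Use Proposition 2.1 with $P=\sqrt{r+G}$ and $p=(1+g)/(2\sqrt{r+G})$. Since $2\sqrt{1+g}\ge2+g-g^2$, (5.1) gives
$$b_w(1)\ge2+\int_0^1wp-\int_0^1g^2=2+\int_0^1\frac w{2\sqrt r}+\frac1{16}\int_0^{s_*}\frac{w^2}r+O(1/\omega).$$
The first integral on the right is $O(1/\omega)$. On $[0,s_*]$ this follows from (5.1) and $\int g=0$, and on $[s_*,1]$ from $|w|\le\omega^{-1/2}$. Writing $\sin^2x=(1-\cos2x)/2$ and integrating by parts, the second integral is $\varepsilon^2(\log\omega+O(1))/(2\omega)$. Thus for large $\omega$,
$$b_w(1)\ge2+\frac{\varepsilon^2\log\omega-C}{32\,\omega}>2 .\qquad∎$$

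### 5.2. Brownian drivers

Let $\xi=\sqrt\kappa B$ on $[0,\infty)$. We construct perturbations that enlarge $[a,b]$ slightly for a short time and shrink it afterwards. Convexity then allows us to combine them across scales. Each estimate for $b$ has a mirror image for $-a$, and all conditions below are imposed on both sides.

**A derivative estimate.** For $x>0$ let $G_s(x)=h_s^{-1}(\xi(s)+x)$, so that $G_s(0+)=b(s)$. Running the flow backwards from time $s$, the distance to the driver solves
$$dX_u=\frac2{X_u}du+\sqrt\kappa\,d\tilde B_u,\qquad X_0=x,$$
for a Brownian motion $\tilde B$. We have $X_s=G_s(x)$ and $G_s'(x)=\exp(-\int_0^s2/X^2)$. In particular $G_s'(x)$ is positive, jointly continuous, and increasing in $x$.

Let $q=\frac12-\frac\kappa{16}$. By Itô's formula, $X_u^{1/2}\exp(-q\int_0^u2/X^2)$ is a positive local martingale. For $s\ge1/4$ it follows that
$$\mathbb E\big[b(1/4)^{1/2}\,(G_s'(x)/x)^q\big]\le x^{\kappa/16}.$$
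Since $b(1/4)>0$ almost surely,
$$G_s'(x)/x\to0\ \text{ in probability as }x\downarrow0,\text{ uniformly in }s\ge1/4. \tag{5.2}$$

**One window.** Uniformly over drivers with $|w|\le2$ on $[0,1]$,
$$h^w_1(x)=x-\frac2x-\frac{2\int_0^1w}{x^2}-\frac{2+2\int_0^1w^2}{x^3}+O(x^{-4}).$$
Let $\phi(u)=\sin(2\pi u)1_{[0,1]}(u)$. If $|w-\phi|<1/10$ on $[0,1]$, then $\int_0^1(w^2-(w-\phi)^2)\ge3/10$. So there is a large absolute constant $R$ such that
$$h_1^{w-\phi}\big(x-\tfrac14x^{-3}\big)-h_1^w(x)\ \text{ has the sign of }x\text{ for }|x|\ge R. \tag{5.3}$$

Call a window $[s,s+2\delta]$ *suitable* if $w(u)=(\xi(s+\delta u)-\xi(s))/\sqrt\delta$ satisfies
$$|w-\phi|<\tfrac1{10}\text{ on }[0,1],\qquad \max_{[0,2]}w\in(R,R+1),\qquad \min_{[0,2]}w\in(-R-1,-R).$$
This event has a probability $\pi_0>0$ that does not depend on $s$ or $\delta$.

For a suitable window put $d_s=-\sqrt\delta\,\phi((\cdot-s)/\delta)$ and $x_\delta=(R+4)\sqrt\delta$. Then
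$$b_{\xi+d_s}(t)-b(t)\le\begin{cases}0,&t\le s,\\ x_\delta G_s'(x_\delta),&s<t<s+2\delta,\\ -\dfrac{\delta^2}{4Y_t(s)^3}\,G_s'\big(Y_t(s)/2\big),&t\ge s+2\delta.\end{cases} \tag{5.4}$$
For the middle line, comparison with a constant driver shows that the point at $\xi(s)+x_\delta$ at time $s$ survives the window. So the difference is at most $G_s(x_\delta)-G_s(0+)$.

For the last line, $Y=Y_t(s)\ge R\sqrt\delta$, because $y_t$ decreases and stays above $\xi$. By (5.3), the perturbed trajectory from $G_s(Y-\delta^2/(4Y^3))$ lies to the right of $y_t$ from time $s+\delta$ on. It therefore survives until $t$, while $b(t)=G_s(Y)$.

**One scale.** Let $W=b-a$. Let $Z>0$ be the minimum of $G_s'(Y_1(s)/2)$ and its mirror image over $s\in[1/4,1/2]$. Fix $M$ such that
$$\mathbb P\big(Z\ge1/M,\ W(1)\le M\big)>3/4,$$
and put $\varepsilon=2^{-15}\pi_0M^{-4}$.

Divide $[1/4,1/2]$ into $m$ windows, so that $\delta=1/(8m)$. Call a window *good* if it is suitable and $x_\delta G_s'(x_\delta)\le\varepsilon\delta$. Suitability is independent across windows. By (5.2), the expected proportion of windows failing the second condition tends to zero as $m\to\infty$. So we can fix $m$ such that the event
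$$\mathcal G=\{Z\ge1/M,\ W(1)\le M,\text{ and at least }\pi_0m/2\text{ windows are good}\}$$
has probability greater than $1/2$.

On $\mathcal G$, put $d=m^{-1}\sum_{\rm good}d_s$. By convexity and (5.4), $b_{\xi+d}-b$ is at most $8\varepsilon\delta^2$ on $[1/4,1/2]$ and is nonpositive elsewhere. For $t\ge1$ we have $Y_1(s)\le Y_t(s)\le W(t)$, so it is then at most $-\pi_0\delta^2/(8MW(t)^3)$.

**All scales.** List the integers $n\ge0$ for which $4^{-n}\le T$ and $2^n\xi(4^{-n}\cdot)\in\mathcal G$ as $n_1<n_2<\cdots$. Brownian scaling is ergodic, so almost surely the list is infinite and $n_k\le2k$ for large $k$.

Scale the corresponding perturbations back to obtain $d^k$, with $\|d^k\|_\infty\le2^{-n_k}$. Put $u_k=b_{\xi+d^k}-b$ and $I_k=4^{-n_k}[1/4,1/2]$. Then $u_k\le0$ outside $I_k$, and $u_k(T)<0$. For $t\in I_k$ we have $t\ge4^{-n_{k+1}}$ and $W(t)\le2^{-n_k}M$. Hence
$$u_k(t)\le8\varepsilon\delta^22^{-n_k},\qquad u_{k+1}(t)\le-\frac{\pi_0\delta^2}{8M^4}\,16^{-n_{k+1}}8^{n_k}.$$

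The weights $\lambda_k=c\,16^{n_k}512^{-k}$ are summable; choose $c$ so that their sum is $1$. Our choice of $\varepsilon$ gives $\lambda_ku_k+\lambda_{k+1}u_{k+1}\le0$ on $I_k$. By convexity, the continuous driver $\eta=\xi+\sum_k\lambda_kd^k$ satisfies $b_\eta\le b$ and $a_\eta\ge a$, with strict inequality at $T$. So $\tau_\xi$ is not maximal. ∎

## 6. Proof of Theorem 4

We construct an arc $\gamma$ and many normalized maps $F$, continuous on $\overline{\mathbb H}$ and conformal off $\gamma$, such that $\operatorname{hcap}F(\gamma[0,u])$ does not depend on $F$. Nested chains of cells go back to Osgood, and the construction is in the spirit of Bishop's flexible curves [B]. The additional task is to match the capacities of all initial subarcs.

We use two standard facts.

**(H)** Half-plane capacity is strictly increasing on hulls. For hulls $A$ in a fixed disc, it is uniformly continuous with respect to the Hausdorff distance between the sets $A\cup\mathbb R$. This follows from the Brownian formula for hcap and Beurling's estimate; compare [K, Lemma 4.4].

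**(Q)** A compactly supported Beltrami coefficient of norm less than 1 has a unique quasiconformal solution $z+O(1/z)$, called principal. If coefficients with a common compact support and a common bound less than 1 converge a.e., their principal solutions converge uniformly [AIM, §5.3].

### 6.1. Chains

A *chain* is a sequence of *cells* $C_k=\phi([0,1]\times[k-1,k])$, $1\le k\le N$. Here $\phi$ is a piecewise linear embedding of the *model rectangle* $[0,1]\times[0,N]$ in $\overline{\mathbb H}$, and $\phi^{-1}(\mathbb R)$ is its bottom side. Write $K=\bigcup C_k$.

An *admissible map* is a quasiconformal homeomorphism $F$ of $\overline{\mathbb H}$ that is conformal in $\mathbb H\setminus K$ and satisfies $F(z)=z+O(z^{-2})$ at infinity. Such a map has $\operatorname{hcap}F(K)=\operatorname{hcap}K$.

For admissible maps $F^1,\dots,F^r$, put $c^i_k=\operatorname{hcap}F^i(C_1\cup\dots\cup C_k)$ and $c_0^i=0$. The family is *balanced* if each $c_k^i$ is independent of $i$. It is *interlaced* if
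$$\max_ic^i_{k-1}<\min_ic^i_k\quad\text{for all }k\ge1. \tag{6.1}$$

Let $\psi$ be a bi-Lipschitz homeomorphism of the model rectangle that fixes the boundary pointwise. Extend $\phi\psi\phi^{-1}$ by the identity. If $F$ is admissible, so is $F\circ\phi\psi\phi^{-1}$. We call this *adjusting $F$ by $\psi$*.

For a nonnegative piecewise linear $f$ on $[0,1]$, possibly with finitely many jumps, its *subgraph* $U(f)$ is the closure of
$$\{(x,y): f\text{ is continuous at }x,\ 0\le y\le f(x)\}.$$
A *gauge* is a function $c$ on subgraphs that is strictly increasing under inclusion and uniformly continuous in the Hausdorff metric. We write $c(f)=c(U(f))$.

For $f\le N$, the set $F\phi(U(f))\cap\mathbb H$ is a hull. Indeed, points in the subgraph connect vertically to the bottom side, and points outside it connect vertically to the top side. By (H), $U\mapsto\operatorname{hcap}F\phi(U)$ is a gauge. Identifying a horizontal slab with $Q=[0,1]^2$, and adjoining everything below that slab, gives a gauge on $Q$.

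### 6.2. Folding a square

A *brick pattern* divides $Q$ into an even number of rows by disjoint straight segments joining its vertical sides. Each row is divided by vertical cuts into at least two bricks. Order the bricks row by row from the bottom, going left to right in odd rows and right to left in even rows. Let $A_k$ be the union of the bottom side and the first $k$ bricks. The *width* of a set is the diameter of its projection to the horizontal axis.

**Lemma 6.1.** *Let $c^1,\dots,c^r$ be gauges on $Q$ such that $c^i(0)$ and $c^i(1)$ are independent of $i$. Let $0<\varepsilon<1$. There are a brick pattern and bi-Lipschitz homeomorphisms $\psi^i$ of $Q$, fixing $\partial Q$ pointwise, such that:*

- *all bricks and their images have width less than $\varepsilon$;*
- *each $\psi^i(A_k)$ is a subgraph, and the numbers $c^i_k=c^i(\psi^i(A_k))$ satisfy (6.1).*

*Proof.* We use one thick row whose cuts are placed according to the gauges. Many thin rows then move the cuts gradually to their positions on $\partial Q$.

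**Cuts for the thick row.** Choose $t_1$ with
$$c^i(0)<t_1<c^i\big((4x/\varepsilon)1_{[0,\varepsilon/4]}\big)\quad\text{for all }i.$$
Then choose $e_*\in(0,1)$ with $c^i(e_*)<t_1$ for all $i$.

As $\nu\downarrow0$, the subgraph of $\min(1,e_*+x/\nu)$ increases strictly and tends to $Q$ in the Hausdorff metric. So we can choose $\nu^i<\varepsilon/4$ such that the functions $g^i=\min(1,e_*+x/\nu^i)$ have a common value $c^i(g^i)=c_*<c^i(1)$.

The function $\Gamma^i(x)=c^i(g^i1_{[0,x]})$ is continuous and strictly increasing on $(0,1]$. It satisfies $\Gamma^i(0+)<t_1<\Gamma^i(\varepsilon/4)$ and $\Gamma^i(1)=c_*$. Choose a subdivision $t_1<\dots<t_L=c_*$ with $L>4/\varepsilon$, so fine that the points $x^i_0=0$ and $x^i_k=(\Gamma^i)^{-1}(t_k)$ have gaps less than $\varepsilon/4$.

**Moving the cuts.** Consider increasing homeomorphisms of $[0,1]$ that are linear between the nodes $k/L$, and for which consecutive nodes have images less than $\varepsilon/4$ apart. There are sequences $\sigma^i_0=\mathrm{id},\sigma_1^i,\dots,\sigma^i_m$ of such maps, with $m$ even, such that:

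- $\sigma^i_m(k/L)=x_k^i$;
- $\sigma^i_{l-1}$ and $\sigma^i_l$ agree at all nodes except possibly one, which does not depend on $i$.

To get them, interpolate linearly in a large even number of steps, and within each step move the nodes one at a time.

Continue with $\sigma^i_{m+1+l}=\sigma^i_{m-l}$ for $0\le l\le m$, and $\sigma_n^i=\mathrm{id}$, where $n=2m+2$. There will be $n$ rows. Row $l$ is cut at the nodes $x$ for which $\sigma^i_{l-1}(x)=\sigma^i_l(x)$ for all $i$. In picture $i$, that cut will lie at $\sigma^i_l(x)$. Row $m+1$ is the thick row.

**Thin rows.** Suppose $f^i<1$ are continuous piecewise linear functions whose endpoint values, and whose gauge values $c^i(f^i)=c_0$, are independent of $i$. Let $J^i_1,\dots,J^i_q$ be the intervals between the cuts of a row in picture $i$, in their order of traversal. We claim that we can raise the graphs over these intervals successively, by arbitrarily small positive amounts, so that the gauge values agree after every step. Moreover, the final graphs are continuous with common endpoint values.

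Let $\Lambda^i_k$ be a tent function of height 1 supported on $J_k^i$. Fix a small $\lambda>0$. Choose $\delta>0$ such that
$$c^i(f^i+\lambda\Lambda^i_k)>c_0+q\delta\quad\text{for all }i,k.$$
Then choose $e\in(0,\lambda)$ so small that changing a function by at most $e$ changes each gauge by less than $\delta$.

At step $k$, raise the graph over $J^i_k$ by $e+\lambda^i_k\Lambda^i_k$. Suppose the preceding gauge value was $c_0+(k-1)\delta$. The new value is below $c_0+k\delta$ for $\lambda^i_k=0$, and above it for $\lambda_k^i=\lambda$. So some $\lambda^i_k\in(0,\lambda)$ gives exactly $c_0+k\delta$. This proves the claim.

The same proof, with signs reversed, lowers strictly positive graphs over the intervals in reverse order.

**Assembly.** Starting from $f^i_0=0$, construct thin rows $1,\dots,m$ upwards. Starting from $f_n^i=g^i$, construct thin rows $n,\dots,m+2$ downwards. Taking them thin enough gives graphs $f_0^i<\dots<f_n^i$, with $f^i_m$ close to $0$ and $f^i_{m+1}$ close to $g^i$.

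The gauge values agree at every cut of a thin row. In the thick row they are as close as we like to $c^i(0),t_1,\dots,t_L$. So (6.1) holds throughout.

The last row runs from right to left, and $g^i=1$ on $[\varepsilon/4,1]$. Delete its cuts in $(0,\varepsilon/4)$, and replace $f_n^i$ by $1$. This only enlarges the last brick, so (6.1) persists.

Let $e_l$ be the affine function with the same endpoint values as the $f_l^i$. Its graphs bound the rows of our pattern. For $0\le s\le1$, put $x'=(1-s)\sigma^i_{l-1}(x)+s\sigma^i_l(x)$ and define
$$\psi^i\big(x,(1-s)e_{l-1}(x)+se_l(x)\big)=\big(x',(1-s)f^i_{l-1}(x')+sf^i_l(x')\big).$$
This map is bi-Lipschitz, fixes $\partial Q$, and sends each cut to the prescribed vertical cut. Every brick and every image of a brick has width at most $\varepsilon/2$. ∎

### 6.3. Refining a chain

**Proposition 6.2.** *Let $F^1,\dots,F^r$ be balanced for a chain $(C_k)$, with repetitions allowed, and let $\varepsilon>0$. There are a new chain and a balanced family $\hat F^1,\dots,\hat F^r$ for it such that:*

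1. *The new chain splits into consecutive blocks. The $k$th block has at least two cells and lies in $C_k$.*
2. *All new cells, and their images under all $\hat F^i$, have diameter less than $\varepsilon$.*
3. *$\|\hat F^i-F^i\circ\Psi^i\|_\infty<\varepsilon$, where $\Psi^i$ is a homeomorphism that preserves each $C_k$ and is the identity outside their interiors.*
4. *The coefficients of $z^{-2}$ in the $\hat F^i$ are pairwise distinct.*

*Proof.* Put $\varepsilon'=\varepsilon/10$ and $\chi_\nu(x)=\min(1,x/\nu,(1-x)/\nu)$.

**Step 1: slice.** Identify one model cell with $Q$, with gauges $c^i$. Finely subdivide the common interval $[c^i(0),c^i(1)]$ by levels $t_0<\dots<t_n$, and define heights $u^i_j$ by $c^i(u^i_j)=t_j$. Choose $0=e_0<\dots<e_n=1$, with $e_j$ slightly less than $\min_iu_j^i$ for $0<j<n$.

For $u>e_j$, the subgraph of $(1-\chi_\nu)e_j+\chi_\nu u$ tends to $U(u)$ as $\nu\to0$. So for small $\nu$ there are $\hat u^i_j$, as close to $u^i_j$ as we like, such that
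$$f^i_j=(1-\chi_\nu)e_j+\chi_\nu\hat u^i_j\quad\text{satisfies}\quad c^i(f_j^i)=t_j .$$
Put $f_0^i=0$ and $f_n^i=1$. Consecutive graphs are strictly ordered and uniformly close.

Adjust $F^i$ by the map that sends the line $y=e_j$ vertically to the graph of $f_j^i$ and is linear on the vertical segments in between. Do this in every cell, and call the slabs between consecutive lines *layers*.

The adjusted maps have equal capacities at the top of every layer. If the subdivisions are fine enough, every vertical segment in a layer has image of diameter less than $\varepsilon'$, both under $\phi$ and under each adjusted map composed with $\phi$.

**Step 2: fold.** By uniform continuity, subsets of a layer of sufficiently small width have images of diameter less than $2\varepsilon'$. Apply Lemma 6.1 with this width in each layer, and adjust by the resulting maps.

We obtain admissible maps $G^i=F^i\circ\Psi^i$, with $\Psi^i$ as in item 3. The model rectangle is now divided into bricks, in rows of alternating direction. Their images under $\phi$ and $G^i\phi$ have diameter less than $2\varepsilon'$. The capacities of the $G^i\phi$-images of initial unions satisfy (6.1).

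**Step 3: separate the rows.** From each row, remove the points at vertical distance less than $\rho$ from its bottom edge and at distance greater than $\rho$ from its starting side. For small $\rho$, consecutive trimmed bricks share a segment and nonconsecutive ones are disjoint. Only the first meets the bottom of the model rectangle. Each has disjoint entry and exit segments. Their $\phi$-images therefore form a chain satisfying item 1. Call its union $K_\rho$.

Extend $G^i$ to $\mathbb C$ by reflection. Restrict its Beltrami coefficient to $K_\rho$ and its mirror image, and let $G_\rho^i$ be the principal solution. By (Q) and symmetry, $G^i_\rho$ preserves $\mathbb H$ and tends uniformly to $G^i$ as $\rho\to0$. It is conformal in $\mathbb H\setminus K_\rho$, and
$$G^i_\rho(z)=z+\alpha^i_\rho/z+O(z^{-2}),\qquad\alpha^i_\rho\in\mathbb R,\quad\alpha^i_\rho\to0.$$

For each $i$, fix a closed disc in $\mathbb H$, with centre $w$, that lies in $G^i_\rho(K_\rho)$ for all small $\rho$. For $j=1,2$, let $v_j$ be a Lipschitz function on $\overline{\mathbb H}$ equal to $\frac12((z-w)^{-j}+(z-\bar w)^{-j})$ outside this disc. For small $\rho$ and small real $s^i$, the map
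$$H^i=(\mathrm{id}-\alpha^i_\rho v_1+s^iv_2)\circ G^i_\rho$$
is admissible for the new chain. Indeed, its first factor is a bi-Lipschitz homeomorphism of $\overline{\mathbb H}$, conformal outside the disc, and it cancels the $1/z$ term. Choose the $s^i$ so that the $z^{-2}$ coefficients are distinct.

If these parameters are small enough, then $\|H^i-G^i\|_\infty<\varepsilon'$, and the $H^i$-images of the new cells have diameter less than $3\varepsilon'$. By (H), the finitely many strict inequalities (6.1) persist. Thus the $H^i$ are interlaced.

**Step 4: restore balance.** Work in the model rectangle of the new chain, with the gauges $c^i$ of the $H^i$. For each interior cut $k$, choose
$$\max_ic^i_k<t_k<\min_ic^i_{k+1}.$$
For small $\nu$ we have $c^i(k+\chi_\nu)>t_k$. So there is $\lambda^i_k\in(0,1)$ with $c^i(k+\lambda^i_k\chi_\nu)=t_k$.

Adjust $H^i$ by the vertically piecewise linear map that sends each line $y=k$ to the graph of $k+\lambda^i_k\chi_\nu$. The resulting maps $\hat F^i$ are balanced. The adjustment sends each cell into its union with the next cell. Hence it changes $H^i$ by less than $6\varepsilon'$, and cell images now have diameter less than $6\varepsilon'$. Nothing changes near infinity. Items 2–4 follow. ∎

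### 6.4. Passing to the limit

Start with one square and the identity map. At stage $n\ge1$, list each current map twice and apply Proposition 6.2 with tolerance $\varepsilon_n$. This gives chains with decreasing unions $K_n$, and a sequence of maps $F^n_\omega$ for each $\omega\in\{0,1\}^{\mathbb N}$.

Choose $\varepsilon_{n+1}\le\varepsilon_n/2$ after stage $n$ is complete. By item 3, for $m>n$ we have $|F^m_\omega-F^n_\omega|\le2\varepsilon_{n+1}$ outside $K_n$. Also, for every stage-$n$ cell $C$, the set $F^m_\omega(C)$ lies in the $2\varepsilon_{n+1}$-neighbourhood of $F^n_\omega(C)$. By item 2, $F^n_\omega$ therefore converges uniformly to a continuous map $F_\omega$.

We impose two further smallness conditions on $\varepsilon_{n+1}$.

- For each stage-$n$ map, $4\varepsilon_{n+1}$ is less than the distance between the images of any two disjoint cells. It is also less than the distance from $\mathbb R$ to the image of any cell but the first.
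- All later changes of the $z^{-2}$ coefficients total less than a third of their least separation at stage $n$. This is possible by Cauchy's formula on a fixed large circle.

The second condition makes the $F_\omega$ pairwise distinct near infinity.

**The arcs.** Assign $[0,1]$ to the initial square, and divide each cell's interval equally among the cells of its block, in order. Nested cells define a continuous map $\gamma:[0,1]\to\overline{\mathbb H}$ with image $\bigcap K_n$. Nonconsecutive cells are disjoint, so $\gamma$ is injective. It meets $\mathbb R$ exactly at $\gamma(0)$. By the first smallness condition, each $\gamma_\omega=F_\omega\circ\gamma$ has the same two properties.

Fix $u$, and let $A^n$ be the union of the stage-$n$ cells up to one whose interval contains $u$. Then $F_\omega^n(A^n)\to\gamma_\omega[0,u]$ in the Hausdorff metric. By balance and (H),
$$\operatorname{hcap}\gamma_\omega[0,u]\ \text{ is independent of }\omega,\text{ for every }u. \tag{6.2}$$

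**The conformal maps.** The map $F_\omega$ is holomorphic and nonconstant on $\mathbb H\setminus\gamma$. Let $z\in\mathbb H\setminus\gamma$, and let $O$ be a small disc about $z$. For large $n$, $F^n_\omega(O)$ contains a fixed neighbourhood of $F_\omega(z)$. The $F^n_\omega$ are injective, so no point outside $O$ is mapped by $F_\omega$ to $F_\omega(z)$. Thus $z$ is the only preimage of $F_\omega(z)$.

Also, $F_\omega$ is onto $\overline{\mathbb H}$ and preserves $\mathbb R$. It therefore maps $\mathbb H\setminus\gamma$ conformally onto $\mathbb H\setminus\gamma_\omega$.

Let $h:\mathbb H\to\mathbb H\setminus\gamma$ be the conformal map with $h(z)=z+O(1/z)$. The corresponding map for $\gamma_\omega$ is $F_\omega\circ h$. These maps are pairwise distinct, so the upward drivers $\xi_\omega\in S$ of the $\gamma_\omega$ are pairwise distinct.

The preimages of $\gamma_\omega(u)$ under $F_\omega\circ h$ are the preimages of $\gamma(u)$ under $h$, and so do not depend on $\omega$. Their hitting time is
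$$\tfrac12\big(\operatorname{hcap}\gamma_\omega[0,1]-\operatorname{hcap}\gamma_\omega[0,u]\big),$$
which by (6.2) does not depend on $\omega$ either. Hence all the $\xi_\omega$ have the same duration and the same hitting times.

**Density.** By (2.2), the $\xi_\omega$ have a common initial value and are uniformly bounded. Given a driver on $[0,T]$, approximate it by a piecewise linear driver on $[0,T-\delta]$. Append the $\xi_\omega$, translated and rescaled to duration $\delta$. The appended pieces have oscillation $O(\sqrt\delta)$. The resulting drivers are distinct, belong to $S$, and share their hitting times. They can all be placed in any prescribed neighbourhood of the given driver. ∎
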